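# Luzin's problem for spherical partial sums without radial smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether the spherical partial sums of every $f\in L^2(\mathbb T^d)$, $d\ge2$, converge almost everywhere. We prove that they do if $f$ has a logarithmic amount of smoothness along the spheres centred at one point. Across these spheres nothing is assumed. In particular, Carleson's theorem holds for the periodization of every compactly supported radial $L^2$ function, and for radial functions it extends to some exponents below $2$. The main tool is a maximal estimate, free of logarithmic loss, for the weighted lattice point problem. We also study the individual points at which the Fourier series of $(a^2-|x|^2)_+^\beta$ diverges. For the indicator function of a ball and $d\ge5$ they form a set of Hausdorff dimension $(d+1)(d-5)/(d-2)$.

## 1. Introduction

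Carleson [5] proved Luzin's conjecture that the Fourier series of an $L^2$ function of one variable converges almost everywhere. For spherical partial sums in two or more variables the same question is open; see [1]. The Rademacher–Menshov theorem gives convergence when $\sum|\hat f(m)|^2\log^2(2+|m|)<\infty$, which asks for logarithmic smoothness in every direction. Convergence almost everywhere outside the support was proved by Carbery and Soria [4] for integrals and by Ashurov [2] for series. Recently Zhang [16] showed that Luzin's conjecture fails for some metrics arbitrarily close to the flat one.

For Fourier integrals of radial functions the problem was solved by Kanjin [9] and Prestini [15]. Their theorem does not transfer to series. The lattice breaks the rotational symmetry, and arithmetic enters. For example, the series of the indicator function of a ball diverges at the centre if $d\ge3$ (Pinsky, Stanton and Trapa [14]), and at every rational point if $d\ge5$ (Kuratsubo [10]). Kuratsubo and Nakai [11] traced the difference between series and integrals to the remainder in a weighted lattice point problem. They used this to study one family of radial functions. In this paper we treat all compactly supported radial $L^2$ functions, together with a large class of non-radial ones.

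We identify $\mathbb T^d$ with $(-1/2,1/2]^d$. We write $e(t)=e^{2\pi it}$, and $\|x\|$ for the Euclidean distance from $x$ to $\mathbb Z^d$. If $F\in L^1(\mathbb R^d)$, then its periodization $f(x)=\sum_{n\in\mathbb Z^d}F(x+n)$ has Fourier coefficients $\hat F(m)$. Put
$$S_\lambda(f)(x)=\sum_{|m|<\lambda}\hat F(m)e(mx),\qquad \sigma_\lambda(F)(x)=\int_{|\xi|<\lambda}\hat F(\xi)e(\xi x)\,d\xi .$$
For $F\in L^2(\mathbb R^d)$, let $F=\sum_{l\ge0}F_l$ be the orthogonal expansion in which $F_l$ is a spherical harmonic of degree $l$ on each sphere $|x|=\rho$.

Our main result moves the Rademacher–Menshov weight from the frequency to the degree $l$.

**Theorem 1.1.** *Let $d\ge2$, let $F\in L^2(\mathbb R^d)$ have compact support, and let $f$ be its periodization. Suppose that, for some $\varepsilon>0$,*
$$\sum_{l\ge0}\log^{2+\varepsilon}(2+l)\,\|F_l\|_2^2<\infty. \tag{1.1}$$
*Then $S_\lambda(f)(x)\to f(x)$ for a.e. $x\in\mathbb T^d$.*

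**Remark 1.1.** Every $f\in L^2(\mathbb T^d)$ is the periodization of a compactly supported $L^2$ function. Condition (1.1) is preserved when $F$ is multiplied by any bounded measurable function of $|x|$. It is automatic for radial $F$.

In the radial case we can go below $L^2$. For general functions this is impossible; see [1].

**Theorem 1.2.** *Let $d\ge2$ and $s>2d(d+1)/(d^2+d+2)$. If $F\in L^s(\mathbb R^d)$ is radial and has compact support, then its periodization satisfies $S_\lambda(f)\to f$ a.e.*

Both theorems rest on an estimate for lattice points. As in [11], for integers $j\ge0$ let $\Delta_j=D_j-\mathcal D_j$, where
$$D_j(s:x)=\frac1{j!}\sum_{|m|^2<s}(s-|m|^2)^je(mx),\qquad \mathcal D_j(s:x)=\frac1{j!}\int_{|\xi|^2<s}(s-|\xi|^2)^je(\xi x)\,d\xi .$$
It is conjectured in [11] that $\Delta_0(\lambda^2:x)=O(\lambda^{(d-1)/2+\varepsilon})$ for a.e. $x$. On each unit interval of radii we obtain this order in norm, with $\varepsilon=0$. Throughout the paper
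$$p=\frac{2(d+1)}{d-1}.$$

**Theorem 1.3.** *For $d\ge2$ and $k\ge1$,*
$$\Big\|\sup_{k\le\lambda\le k+1}|\Delta_0(\lambda^2:\cdot)|\Big\|_{L^p(\mathbb T^d)}\le C_d\,k^{(d-1)/2}.$$

Next we consider individual points. For $\beta>-1$ and $a>0$, let $u_{\beta,a}$ be the periodization of $(a^2-|x|^2)_+^\beta$. Put
$$E_a=\{x\in\mathbb T^d:\ x\ne0,\ |x-n|\ne a\text{ for all }n\in\mathbb Z^d\}.$$
We call the series of $u_{\beta,a}$ *strongly summable* to $c$ at $x$ if
$$\frac1R\int_R^{2R}|S_\lambda(u_{\beta,a})(x)-c|^2\,d\lambda\to0\qquad(R\to\infty).$$
Let
$$\gamma=\frac{d-5}2-\beta,\qquad \omega_q(x)=q^{3/2+\beta}\|qx\|^\gamma\quad(q=1,2,\dots),$$
with $\omega_q(x)=0$ when $\|qx\|=0$.

**Theorem 1.4.** *Let $d\ge3$, $\beta>-1$ and $x\in E_a$.*

1. *If $\gamma<0$, then the series is strongly summable to $u_{\beta,a}(x)$. If also $\beta>-1/2$, then it converges to this value.*
2. *If $\gamma\ge0$ and $\omega_q(x)\to\infty$, then the series is strongly summable to $u_{\beta,a}(x)$. If also $\beta>-1/2$ and $\omega_q(x)/\log q\to\infty$, then it converges to this value.*
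3. *If $\gamma\ge0$ and $\liminf\omega_q(x)<\infty$, then the series is not strongly summable to any number. In particular it diverges.*

**Corollary 1.5.**

1. *Let $d\ge5$ and $-1/2<\beta\le(d-5)/2$. The points of $E_a$ where the series of $u_{\beta,a}$ diverges form a set of Hausdorff dimension*
$$\frac{(d+1)(d-5-2\beta)}{d-2}.$$
*For $\beta=0$ one may replace $E_a$ by $\mathbb T^d$.*
2. *Let $d=4$. The series converges at every point of $E_a$ if and only if $\beta>-1/2$.*

**Remark 1.2.** For $d=4$, convergence was proved in [11] for $\beta>-1/10$, and a partial result on divergence for $\beta<-1/2$ was announced there. The upper bounds behind Theorem 1.4 come from the classical circle method. Novák [12, 13] used it to estimate the weighted remainder and its mean square in terms of simultaneous approximations to $x$. We claim no novelty for that method, and we prove the form that we need.

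The combination of decoupling with counts of lattice points in caps is due to Bourgain and Demeter [3]; see also Germain and Myerson [6]. We use larger caps than usual and do most of the counting on the dual lattice. The loss in decoupling then depends only on the thickness of the shell, and not on its radius.

Section 2 contains the basic decompositions. Section 3 estimates Fourier transforms of caps, and Section 4 treats Fourier integrals. The lattice point estimates are in Section 5, and the main theorems are proved in Section 6. Section 7 states what is left open.

## 2. Basic decompositions

Constants implied by $\ll$ may depend on $d,a,\beta$, on fixed cut-off functions, and on parameters named $\varepsilon,\delta,J$. The letters $B,C,N$ denote large constants and $c$ a small positive constant, all depending only on $d$.

Fix an even Schwartz function $\phi$ on $\mathbb R$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. Let $M_\lambda=\phi*1_{[-\lambda,\lambda]}$. For $r,\lambda\ge0$ and every $J$,
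$$|M_\lambda(r)-1_{r<\lambda}|+|\partial_rM_\lambda(r)|+|\partial_\lambda M_\lambda(r)|\ll(1+|r-\lambda|)^{-J}. \tag{2.1}$$
Define $\tilde S_\lambda$ and $\tilde\sigma_\lambda$ in the same way as $S_\lambda$ and $\sigma_\lambda$, but with the multiplier $M_\lambda(|\xi|)$. By finite speed of propagation for the wave equation, its kernel is supported in the unit ball. So if $F$ is supported in $\{|x|\le a\}$, then
$$\tilde S_\lambda(f)(x)=\sum_{|x+n|\le a+1}\tilde\sigma_\lambda(F)(x+n),\qquad \tilde\sigma_\lambda(F)=-\int_0^\infty M_\lambda'(t)\,\sigma_t(F)\,dt. \tag{2.2}$$

Fix also a smooth function $\eta$ with $\eta=0$ on $(-\infty,-1]$, $\eta=1$ on $[1,\infty)$, and $\int t^j\eta'(t)\,dt=0$ for $1\le j\le d$. Put $\psi(t)=\eta(-2t)-\eta(-t)$. Then
$$\psi\in C^\infty,\qquad \operatorname{supp}\psi\subset[-1,1],\qquad \int t^j\psi(t)\,dt=0\quad(0\le j<d). \tag{2.3}$$
The derivative $\psi'$ also satisfies (2.3).

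Every partial sum equals one with $\lambda^2\in\mathbb Z+\frac12$. For such $\lambda\ge1$ we have $\big||m|-\lambda\big|\ge1/(6\lambda)$ for all $m\in\mathbb Z^d$. If also $10\le k\le\lambda\le k+1$, then telescoping gives
$$1_{|m|<\lambda}=\eta(\lambda-|m|)+\sum_{H<8k}\psi\big(H(|m|-\lambda)\big), \tag{2.4}$$
where $H$ runs over $1,2,4,\dots$.

For an interval $I$ of length at least $1$, and for $H\ge1$ and $r\in\{2,p\}$, we shall use Sobolev's inequality
$$\sup_I|g|^r\ll H\int_I\big(|g|^r+|g'/H|^r\big). \tag{2.5}$$

**Lemma 2.1.** *Suppose that $|\nu_\lambda(r)|+H^{-1}|\partial_\lambda\nu_\lambda(r)|\le(1+H|r-\lambda|)^{-d}$ for $\lambda\in I$ and $r\geq0$. Then*
$$\Big\|\sup_{\lambda\in I}\Big|\sum_mc_m\nu_\lambda(|m|)e(mx)\Big|\Big\|_{L^2(\mathbb T^d)}^2\ll\sum_m|c_m|^2 .$$

*Proof.* Apply (2.5) with exponent $2$, then Parseval's identity, and integrate in $\lambda$. ∎

Finally we quote the generalized Hardy identity of Kuratsubo and Nakai. The Fourier coefficients of $u_{\beta,a}$ are $A_{\beta,a}(|m|^2)$, where $A_{\beta,a}(s)$ is a nonzero constant times $s^{-d/4-\beta/2}J_{d/2+\beta}(2\pi a\sqrt s)$. With $\kappa=(d+1)/2+\beta$ one has $A_{\beta,a}^{(j)}(\lambda^2)\ll\lambda^{-\kappa-j}$ for $\lambda\ge1$.

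**Lemma 2.2** ([11, Theorems 4.1 and 6.1]). *Let $d_\sharp=[(d+1)/2]$. For $x\in E_a$, as $\lambda\to\infty$,*
$$S_\lambda(u_{\beta,a})(x)=u_{\beta,a}(x)+\sum_{j=0}^{d_\sharp}(-1)^j\Delta_j(\lambda^2:x)A_{\beta,a}^{(j)}(\lambda^2)+o(1).$$
*If $\beta=0$, this holds for every $x\ne0$ after adding $\frac12\#\{n:|x-n|=a\}$ to the right-hand side.*

## 3. Fourier transforms of spherical caps

For a unit vector $\theta$, let $y'$ denote the component of $y\in\mathbb R^d$ orthogonal to $\theta$.

**Lemma 3.1.** *Let $10\le k\le\lambda\le k+1$, $H\ge1$ and $(kH)^{-1/2}\le100\alpha\le1$. Let $\psi$ satisfy (2.3). Let $g$ be a function on $S^{d-1}$, supported within distance $2\alpha$ of $\theta$, whose derivatives of order $j\le N$ are $O(\alpha^{-j})$. Put*
$$\Phi(y)=\int_{\mathbb R^d}\psi\big(H(|\xi|-\lambda)\big)\,g(\xi/|\xi|)\,e(y\xi)\,d\xi,\qquad Z=k^{(d-1)/2}H^{-(d+1)/2}.$$
*Then*
$$\Phi(y)\ll Z\Big(1+\frac{|y|}H+\frac{|y'|}{H\alpha}\Big)^{-d-1}.$$

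*Proof.* Let $I(z)=\int_{S^{d-1}}g(\omega)e(z\omega)\,d\omega$. Parametrize the cap by $\omega=(\alpha u,\sqrt{1-\alpha^2|u|^2})$ with $|u|\le2$. If $|z'|\ge10\alpha|z|$, then the gradient of the phase has size $\alpha|z'|$, and its higher derivatives are $O(\alpha|z'|)$. Otherwise the Hessian is definite and has size $\alpha^2|z|$. Integration by parts and stationary phase give
$$I(z)\ll(1+|z|)^{-(d-1)/2}\quad\text{for all }z, \tag{3.1}$$
$$I(z)\ll\alpha^{d-1}(\alpha|z'|)^{-d-1}\quad\text{if }|z'|\ge10\alpha|z|. \tag{3.2}$$
We have $\Phi(y)=\int\psi(H(r-\lambda))\,r^{d-1}I(ry)\,dr$. There are three cases.

**Case 1.** Let $|y'|\ge10\alpha\max(|y|,H)$. Put $\Lambda=kH\alpha^2\gg1$. By (3.2),
$$\Phi(y)\ll\frac{(k\alpha)^{d-1}}H(k\alpha|y'|)^{-d-1}=Z\Lambda^{(d-1)/2}\Big(\frac{\Lambda|y'|}{H\alpha}\Big)^{-d-1}.$$
This suffices, since $|y'|/(H\alpha)\gg1+|y|/H$.

**Case 2.** Let $|y|\ge H$ and $|y'|\le10\alpha|y|$. Then $|y\omega|\ge|y|/2$ on the cap. Integrate by parts $d+1$ times in $r$, and apply (3.1) to the amplitude $g(\omega)(\omega y/|y|)^{-d-1}$. We get
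$$\Phi(y)\ll k^{d-1}H^{-1}(k|y|)^{-(d-1)/2}(H/|y|)^{d+1}\le Z(H/|y|)^{d+1}.$$
This suffices, since $|y'|/(H\alpha)\ll|y|/H$.

**Case 3.** Let $|y|\le H$ and $|y'|\le10\alpha H$. By (3.1), for $r\asymp k$ the $d$-th derivative of $r^{d-1}I(ry)$ is
$$\ll k^{d-1}(|y|+k^{-1})^d(1+k|y|)^{-(d-1)/2}\ll k^{(d-1)/2}H^{(d+1)/2}.$$
Taylor's formula at $r=\lambda$ and the moment conditions in (2.3) give
$$\Phi(y)\ll H^{-d-1}k^{(d-1)/2}H^{(d+1)/2}=Z.\qquad∎$$

## 4. Fourier inversion for functions of bounded degree

We say that $F$ has *degree at most $L$* if $F_l=0$ for $l>L$. The Fourier transform preserves this property. A sum $g$ of spherical harmonics of degrees at most $L$ satisfies $\|g\|_{C^N}\ll L^C\|g\|_{L^2(S^{d-1})}$.

**Lemma 4.1.** *Let $F\in L^2(\mathbb R^d)$ have compact support and degree at most $L\ge2$. Let $K=L^B$, where $B$ is sufficiently large. Then, for every $\delta>0$,*
$$\Big\|\sup_{\lambda\ge2K}|\tilde\sigma_\lambda(F)|\Big\|_{L^2(\delta\le|y|\le a+1)}\ll\|F\|_2 .$$

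*Proof.* We use the second formula in (2.2). The range $t\le K$ contributes $O(\|F\|_2)$, by (2.1) and the bound $|\sigma_t(F)|\ll K^{d/2}\|F\|_2$. Also $\int|M_\lambda'|\ll1$ and $\|\sigma_K(F)\|_2\le\|F\|_2$. It remains to estimate $\sup_{t\ge K}|\sigma_t(F)-\sigma_K(F)|$.

For $|\theta|=1$ and $z\ge\delta$, stationary phase gives
$$\int_{S^{d-1}}g(\omega)e(z\theta\omega)\,d\omega=z^{-\frac{d-1}2}\sum_\pm c_\pm e(\pm z)g(\pm\theta)+O\big(z^{-\frac{d+1}2}\|g\|_{C^N}\big).$$
Apply this to $g(\omega)=\hat F(r\omega)$. At $y=\rho\theta$ we obtain
$$\sigma_t(F)-\sigma_K(F)=\rho^{-\frac{d-1}2}\sum_\pm c_\pm\int_K^tr^{\frac{d-1}2}\hat F(\pm r\theta)e(\pm r\rho)\,dr+O\Big(L^C\int_K^\infty r^{\frac{d-3}2}\|\hat F(r\,\cdot)\|_{L^2(S^{d-1})}\,dr\Big).$$
By Cauchy–Schwarz the error is $O(L^CK^{-1/2}\|F\|_2)$, which is $O(\|F\|_2)$. To the main terms apply the one-dimensional Carleson–Hunt inequality [5, 7] in $\rho$, for each fixed $\theta$. Integration over $\theta$ completes the proof. ∎

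## 5. Estimates for lattice point problems

We first state three lemmas. The first is used for Theorems 1.1–1.3, and the other two for Theorem 1.4.

**Lemma 5.1.** *Let $k\ge10$ and $1\le H\le8k$. Let $\psi$ satisfy (2.3), let $Y$ be smooth on $S^{d-1}$, and put*
$$G_\lambda(x)=\sum_mY(m/|m|)\,\psi\big(H(|m|-\lambda)\big)\,e(mx).$$
*Then*
$$\Big\|\sup_{k\le\lambda\le k+1}|G_\lambda|\Big\|_{L^p(\mathbb T^d)}\ll k^{(d-1)/2}H^{-c}\,\|Y\|_{C^N}.$$

For $d\ge3$, $x\in\mathbb T^d$ and $R\ge2$, put
$$\sigma=\frac{d-2}2,\qquad h_q=q+R\|qx\|,\qquad h=h(R)=\min_{q\ge1}h_q,$$
$$\Theta(t)=\sum_me^{-|m|^2/R^2}e(t|m|^2+mx),$$
$$P_1=R^{d-2}h^{-\sigma}\log2h+R^{d/2}\log^2R,\qquad P_2=R^{2d-4}h^{-2\sigma}+R^{d-1}\log R .$$

**Lemma 5.2.** *Uniformly in $x$,*
$$\int_{|t|\ge1/R}\frac{|\Theta(t)|\,dt}{|t|(1+|t|)}\ll P_1,\qquad \int_{|t|\ge1/R}\frac{|\Theta(t)|^2}{t^2}\,dt\ll R^2P_2 .$$

**Lemma 5.3.** *For $0\le j\le d_\sharp$, uniformly in $x$,*
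$$\sup_{R^2\le s\le4R^2}|\Delta_j(s:x)|\ll R^jP_1,\qquad \frac1{R^2}\int_{R^2}^{4R^2}|\Delta_j(s:x)|^2\,ds\ll R^{2j}P_2 .$$

We need the decoupling theorem in its periodic form. This follows from the Euclidean form by multiplying by a slowly varying function with compact Fourier support.

**Theorem 5.4** (Bourgain and Demeter [3]). *Let $\theta$ run over an $\alpha$-separated subset of $S^{d-1}$, where $0<\alpha\le1$. Let $g_\theta$ be a trigonometric polynomial whose frequencies $m$ satisfy $|m|=\lambda(1+O(\alpha^2))$ and $m/|m|=\theta+O(\alpha)$. Then, for every $\varepsilon>0$,*
$$\Big\|\sum_\theta g_\theta\Big\|_{L^p(\mathbb T^d)}\ll\alpha^{-\varepsilon}\Big(\sum_\theta\|g_\theta\|_{L^p(\mathbb T^d)}^2\Big)^{1/2}.$$

*Proof of Lemma 5.1.* Assume $\|Y\|_{C^N}=1$, and fix $\lambda\in[k,k+1]$. Put
$$w=\max\big(H^{-1/(d-1)},\,(H/k)^{1/2}\big),\qquad \alpha=\frac w{100H}.$$
Then $\alpha\gg H^{-2}$ and $(kH)^{-1/2}\le100\alpha\le1$. Let $\theta$ run over a maximal $\alpha$-separated set. Take a smooth partition of unity $\{\chi_\theta\}$ adapted to the caps of radius $2\alpha$. Let $g_\theta$ be $G_\lambda$ with $Y$ replaced by $Y\chi_\theta$, and put
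$$n(\lambda)=\#\{m:\big||m|-\lambda\big|\le1/H\},\qquad \Sigma=\sum_\theta\|g_\theta\|_\infty^2 .$$
We have $\sum\|g_\theta\|_2^2\ll n(\lambda)$ and $\|g_\theta\|_p\le\|g_\theta\|_2^{2/p}\|g_\theta\|_\infty^{1-2/p}$. Hence Theorem 5.4 and Hölder's inequality give
$$\|G_\lambda\|_p^p\ll H^\varepsilon\,n(\lambda)\,\Sigma^{p/2-1}. \tag{5.1}$$
We claim that
$$\Sigma\ll k^{d-1}H^{-1/(2d)}. \tag{5.2}$$

This implies the lemma. Indeed, $\int_k^{k+1}n(\lambda)\,d\lambda\ll k^{d-1}/H$. Also $H^{-1}\partial_\lambda G_\lambda$ has the same form as $G_\lambda$, with $-\psi'$ in place of $\psi$. So (2.5), (5.1) and (5.2) give
$$\big\|\sup_\lambda|G_\lambda|\big\|_p^p\ll k^{(d-1)p/2}H^{\varepsilon-(p-2)/(4d)} .$$
It remains to prove (5.2).

**Case 1.** Let $H\ge k^{d/(d+1)}$. Then $k/H\le H^{1/d}$ and $w=(H/k)^{1/2}$. The frequencies of $g_\theta$ lie in a box with one side $O(1)$ and $d-1$ sides $O((k/H)^{1/2})$. Their number $n_\theta$ is therefore $O(H^{(d-1)/(2d)})$.

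A positive integer $n$ has $O(n^{d/2-1+\varepsilon})$ representations as a sum of $d$ squares. Thus $\sum n_\theta\ll n(\lambda)\ll k^{d-1}H^{-1+\varepsilon}$, and
$$\Sigma\ll\sum_\theta n_\theta^2\ll k^{d-1}H^{-1/2}.$$

**Case 2.** Let $H<k^{d/(d+1)}$. Then $w\le H^{-1/(2d)}$. Consider the tubes
$$T_\theta=\{y:|y|\le H,\ |y'|\le w\},\qquad \mu_\theta=\#(T_\theta\cap\mathbb Z^d).$$
The set $2^jT_\theta$ is covered by $O(2^{jd})$ translates of $\frac12T_\theta$. By taking differences, each translate contains at most $\mu_\theta$ points of $x+\mathbb Z^d$. Poisson summation and Lemma 3.1 therefore give
$$\|g_\theta\|_\infty\ll Z\mu_\theta. \tag{5.3}$$

A lattice point $v$ with $0<|v|\le H$ can lie in $T_\theta$ only if its angle with $\pm\theta$ is $O(w/|v|)$. So it lies in $O((H/|v|)^{d-1})$ tubes. In particular
$$\sum_\theta(\mu_\theta-1)\ll H^d .$$

Suppose first that the lattice points of $T_\theta$ span a space $V$ of dimension $j\ge2$. The lattice $V\cap\mathbb Z^d$ has covolume at least $1$. Hence Blichfeldt's inequality gives
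$$\mu_\theta\ll\operatorname{vol}_j(T_\theta\cap V)\ll Hw^{j-1}\le Hw .$$
Such tubes contribute $O(H^{d+1}w)$ to $\sum\mu_\theta^2$.

In any other tube the lattice points are $iv$, $|i|\le i_0$, for some $v\neq0$ and $i_0\ge0$. Then $\mu_\theta^2\ll1+\sum_{1\le i\le i_0}i$. There are $O(\alpha^{1-d})=O(H^d)$ tubes in all. So these tubes contribute
$$\ll H^d+\sum_{1\le i\le H}i\sum_{0<|v|\le H/i}\Big(\frac H{i|v|}\Big)^{d-1}\ll H^d\sum_{1\le i\le H}i^{1-d}\ll H^d\log2H .$$
By (5.3), $\Sigma\ll k^{d-1}(w+H^{-1}\log2H)$. This proves (5.2). ∎

*Proof of Lemma 5.2.* We first show that, for fixed $s>0$ and $i\in\{0,1\}$,
$$\sum_{q\le R}h_q^{-s}\log^i2q\ll h^{-s}\log^i2h+R^{1-s}\log^{1+i}R. \tag{5.4}$$
Let $\ell_1\le\dots\le\ell_{d+1}$ be the successive minima of the lattice
$$\{(q,R(qx-b)):q\in\mathbb Z,\ b\in\mathbb Z^d\}.$$
Since $h\ll R$, we have $\ell_1\gg h$. The lattice is obtained from $\mathbb Z^{d+1}$ by a bounded shear followed by $\operatorname{diag}(1,R,\dots,R)$. So the wedge product of $j$ independent lattice vectors has norm $\gg R^{j-1}$. Consequently
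$$\#\{q:h_q\le V\}\ll\sum_{j=1}^{d+1}\frac{V^j}{\ell_1\cdots\ell_j}\ll\sum_{j=1}^{d+1}\frac{V^j}{\max(h^j,R^{j-1})}.$$
Multiply by $V^{-s}\log^i2V$ and sum over dyadic $V$ with $h\le V\ll R$. Use the denominator $h^j$ when $j<s$, and $R^{j-1}$ when $j\ge s$. This gives (5.4).

By Dirichlet's theorem, $t=j/q+\tau$ with $q\le R$, $(j,q)=1$ and $|\tau|<1/(qR)$. If $|t|\ge1/R$, then $j\ne0$ and $|t|\asymp|j|/q$. Put $\zeta=R^{-2}-2\pi i\tau$. Poisson summation in residue classes modulo $q$ gives
$$\Theta(t)=\Big(\frac\pi\zeta\Big)^{d/2}\sum_{b\in\mathbb Z^d}\frac{\mathcal G(j,b,q)}{q^d}\,e^{-\pi^2|x-b/q|^2/\zeta},\qquad \mathcal G(j,b,q)=\sum_{r\bmod q}e\Big(\frac{j|r|^2+br}q\Big). \tag{5.5}$$
Here $|\mathcal G|\le(2q)^{d/2}$. Let $y=qR|\zeta|$, so that $y\ll1$ and $\operatorname{Re}(1/\zeta)=q^2/y^2$. Then
$$\Theta(t)\ll(R/y)^{d/2}e^{-c\|qx\|^2/y^2}\ll R^{d/2}(y+\|qx\|)^{-d/2}\ll R^d(h_q+qR^2|\tau|)^{-d/2}.$$
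Integrate in $\tau$ and sum over $j\ne0$. The two integrals of the lemma are bounded by constant multiples of
$$R^{d-2}\sum_{q\le R}h_q^{-\sigma}\log2q\qquad\text{and}\qquad R^{2d-2}\sum_{q\le R}q\,h_q^{1-d}\le R^{2d-2}\sum_{q\le R}h_q^{-2\sigma}.$$
Now apply (5.4). ∎

*Proof of Lemma 5.3.* Let $z=R^{-2}-2\pi it$ and $\Theta_0(t)=(\pi/z)^{d/2}e^{-\pi^2|x|^2/z}$. Then
$$\int_0^\infty\Delta_j(s:x)e^{-zs}\,ds=z^{-j-1}\big(\Theta(t)-\Theta_0(t)\big).$$
For $|t|\le1/R$, formula (5.5) with $q=1$ gives
$$\Theta-\Theta_0\ll|z|^{-d/2}e^{-c/(R|z|)^2}\ll R^{d/2}(R|z|)^{j+1}.$$
For $|t|\ge1/R$ we use $\Theta_0\ll|t|^{-d/2}$ and Lemma 5.2. Plancherel's theorem now gives the mean square bound. Fourier inversion gives the pointwise bound for $j\ge1$.

For $j=0$, take an integer $n$ with $n<s\le n+1$. Then $D_0(s:x)=D_1(n+1:x)-D_1(n:x)$. Moreover
$$\partial_s\mathcal D_0(s:x)\ll R^{d-2}(1+R|x|)^{-(d-1)/2}\qquad(s\asymp R^2), \tag{5.6}$$
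and this is $O(P_1)$ because $h\le1+R|x|$. So it suffices to estimate $\Delta_1(n+1:x)-\Delta_1(n:x)$. Its inversion integral contains the factor $(e^z-1)z^{-2}\ll|z|^{-1}(1+|t|)^{-1}$. The same estimates bound it by $O(P_1)$. ∎

## 6. Proof of the main theorems

### 6.1. Proof of Theorem 1.1

Suppose first that $F$ is supported in $\{|x|\le a\}$ and has degree at most $L\ge2$. We show that, for every $\delta>0$,
$$\Big\|\sup_\lambda|S_\lambda(f)|\Big\|_{L^2(\|x\|\ge\delta)}\ll\log L\,\|F\|_2. \tag{6.1}$$
Note that $\|f\|_2\ll\|F\|_2$. Let $K=L^B\ge10$. For $\lambda<2K$ there are $O(K^2)$ distinct partial sums, so the Rademacher–Menshov inequality gives the required bound.

Let $\lambda\ge2K$, $\lambda^2\in\mathbb Z+\frac12$ and $k=[\lambda]$. By (2.4),
$$S_\lambda(f)=\tilde S_\lambda(f)+\sum_m\hat F(m)\big(\eta(\lambda-|m|)-M_\lambda(|m|)\big)e(mx)+\sum_{H<8k}Q_{H,\lambda},$$
where
$$Q_{H,\lambda}(x)=\sum_m\hat F(m)\,\psi\big(H(|m|-\lambda)\big)\,e(mx).$$
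By (2.2) and Lemma 4.1, the maximal function of the first term has norm $O(\|F\|_2)$. By Lemma 2.1, the same holds for the second term and for each $Q_{H,\lambda}$. The terms with $H\le K$ therefore contribute $O(\log L\,\|F\|_2)$.

For $H>K$, expand $\hat F(r\omega)=\sum_\nu A_\nu(r)Y_\nu(\omega)$ in an orthonormal basis of spherical harmonics. There are $O(L^{d-1})$ terms, and $\|Y_\nu\|_{C^N}\ll L^C$. Since $F$ has compact support,
$$\int_0^\infty|A_\nu^{(j)}(r)|^2r^{d-1}\,dr\ll\|F\|_2^2\qquad(j=0,1,2).$$
Let $a_{\nu,k}$ be the maximum of $|A_\nu|+|A_\nu'|$ on $[k-1,k+2]$. By (2.5),
$$\sum_{k\ge10}k^{d-1}a_{\nu,k}^2\ll\|F\|_2^2. \tag{6.2}$$

For $\lambda\in[k,k+1]$ write
$$A_\nu(|m|)=A_\nu(\lambda)+\big(A_\nu(|m|)-A_\nu(\lambda)\big).$$
To the first part we apply Lemma 5.1. To the second we apply Lemma 2.1, with $c_m=Y_\nu(m/|m|)$ on the shell $k-1\le|m|\le k+2$. This shell contains $O(k^{d-1})$ lattice points. The multiplier $(A_\nu(r)-A_\nu(\lambda))\psi(H(r-\lambda))$ satisfies the hypothesis of that lemma with an extra factor $O(a_{\nu,k}/H)$. We may assume $c\le1$, and so
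$$\Big\|\sup_{k\le\lambda\le k+1}|Q_{H,\lambda}|\Big\|_2\ll L^CH^{-c}k^{(d-1)/2}\sum_\nu a_{\nu,k}\qquad(H<8k).$$
Take the $\ell^2$ norm in $k$, use (6.2), and sum over $H>K$. After enlarging $C$, the total is $O(L^CK^{-c}\|F\|_2)$. This is $O(\|F\|_2)$ when $B$ is large, which proves (6.1).

Convolution with a radial mollifier approximates $F$ by smooth functions of degree at most $L$, and their series converge uniformly. Hence (6.1) gives almost everywhere convergence whenever $F$ has bounded degree.

For general $F$, let $F^{(0)}=F_0+F_1+F_2$. For $j\ge1$, let $F^{(j)}$ be the sum of the $F_l$ with $2^{2^{j-1}}<l\le2^{2^j}$. These functions are supported in a common ball. By (1.1) and Cauchy–Schwarz, $\sum2^j\|F^{(j)}\|_2<\infty$. For every $j_0$, (6.1) gives
$$\Big\|\limsup_{\lambda\to\infty}|S_\lambda(f)-f|\Big\|_{L^2(\|x\|\ge\delta)}\ll\sum_{j>j_0}2^j\|F^{(j)}\|_2 .$$
Let $j_0\to\infty$, and then $\delta\to0$. ∎

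### 6.2. Proof of Theorem 1.3

We may assume that $k$ is large. Estimate (5.6) holds for $d=2$ as well. With $R=k$, its right-hand side has $L^p$ norm $O(k^{d-2-d/p})=O(k^{(d-1)/2})$. So it suffices to treat $\lambda^2\in\mathbb Z+\frac12$.

Insert (2.4) into $D_0(\lambda^2:x)$. By Lemma 5.1 with $Y=1$, the sum over $H$ satisfies the required bound. By Poisson summation the remaining term equals $\sum_nK_\lambda(x+n)$, where
$$K_\lambda(y)=\int\eta(\lambda-|\xi|)e(y\xi)\,d\xi=\int\eta'(\lambda-t)\Big(\frac t{|y|}\Big)^{d/2}J_{d/2}(2\pi t|y|)\,dt .$$
The asymptotic expansion of the Bessel function and integration by parts give $K_\lambda(y)\ll k^{(d-1)/2}|y|^{-d-1}$ for $|y|\ge1/2$. This handles the terms $n\ne0$.

Finally, $\eta(t)-1_{t>0}$ is bounded, is supported in $[-1,1]$, and has vanishing moments of order less than $d$. The Taylor argument in Case 3 of Lemma 3.1 uses only these properties. It gives $K_\lambda(x)-\mathcal D_0(\lambda^2:x)\ll k^{(d-1)/2}$, uniformly on $\mathbb T^d$. ∎

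### 6.3. Proof of Theorem 1.2

We may assume $s\le2$. Write $F(x)=F_*(|x|)$ and $\hat F(\xi)=A(|\xi|)$. The Hankel transform $\rho^{(d-1)/2}F_*\mapsto r^{(d-1)/2}A$ is an isometry of $L^2(0,\infty)$ with a bounded kernel. By interpolation and Hölder's inequality,
$$\|r^{(d-1)/2}A\|_{L^p(0,\infty)}\ll\|\rho^{(d-1)/2}F_*\|_{L^{p'}(0,\infty)}<\infty .$$
The last step needs $s>p'$ and $d/s<(d-1)/2+1/p'$. Both follow from the hypothesis.

Let $a_k$ be the maximum of $|A|+|A'|$ on $[k,k+1]$. Since $\hat F=\hat F*\hat\chi$ for a suitable $\chi\in C_c^\infty$, we have $a_k\ll\int_0^\infty|A(r)|(1+|r-k|)^{-J}dr$ for every $J$. Hence $\sum(k^{(d-1)/2}a_k)^p<\infty$.

Put $W_k(x)=\sup_{k\le r\le k+1}|\Delta_0(r^2:x)|$. Theorem 1.3 gives $\sum\|a_kW_k\|_p^p<\infty$. So $a_kW_k(x)\to0$ for a.e. $x$.

Let $g(r)=A(r)(1_{r<\lambda}-M_\lambda(r))$. By partial summation and (2.1),
$$(S_\lambda-\tilde S_\lambda)(f)(x)-(\sigma_\lambda-\tilde\sigma_\lambda)(F)(x)=-\int_0^\infty\Delta_0(r^2:x)\,dg(r)\ll\sum_{k\ge0}\frac{a_kW_k(x)}{(1+|k-\lambda|)^2}.$$
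This tends to $0$ almost everywhere.

Kanjin's theorem [9] states that $\sigma_\lambda(F)\to F$ a.e. for radial $F\in L^s$ with $2d/(d+1)<s\le2$. Our exponent lies in this range. By (2.2), it follows that $\tilde\sigma_\lambda(F)\to F$ and $\tilde S_\lambda(f)\to f$ almost everywhere. Hence $S_\lambda(f)\to f$ a.e. ∎

### 6.4. Proof of Theorem 1.4

Note that $d-2-\kappa=\gamma$ and $\sigma-\gamma=3/2+\beta>0$.

**Proof of (1) and (2).** By Lemmas 2.2 and 5.3, for $R\le\lambda\le2R$,
$$S_\lambda(u_{\beta,a})(x)-u_{\beta,a}(x)\ll R^\gamma h^{-\sigma}\log2h+R^{-1/2-\beta}\log^2R+o(1).$$
The quadratic mean of the left-hand side over this range is $O(R^\gamma h^{-\sigma})+o(1)$. This proves (1).

In (2) the point $x$ is irrational. Let $q$ attain $h(R)$. Along any sequence $R\to\infty$ we may pass to a subsequence on which $q$ is constant or $q\to\infty$. If $q$ is constant, then $h\asymp R$ and $R^\gamma h^{-\sigma}\log2h\to0$. Otherwise we use $h\ge R\|qx\|$ and $h\ge q$ to get, for $i=0,1$,
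$$R^\gamma h^{-\sigma}\log^i2h\le\|qx\|^{-\gamma}h^{\gamma-\sigma}\log^i2h\ll\frac{\log^i2q}{\omega_q(x)}.$$
This proves (2).

**Proof of (3).** Here constants may also depend on $x$. There are arbitrarily large $R_0$ with $R_0^\gamma h(R_0)^{-\sigma}\gg1$. For rational $x$ this is clear. For irrational $x$, take $R_0=q/\|qx\|$ with $\omega_q(x)$ bounded.

Now let $q$ attain $h(R_0)$, and put $R=c_0qR_0/h(R_0)$ with a small constant $c_0>0$. We have $h(R)\ge(R/R_0)h(R_0)$ and $\gamma<\sigma$. Hence
$$R\|qx\|\le c_0q,\qquad h(R)\ge c_0q,\qquad R^\gamma q^{-\sigma}\gg1. \tag{6.3}$$
Also $R\gg R_0^{1-\gamma/\sigma}\to\infty$, and $R/q$ exceeds a fixed positive power of $R$.

By the asymptotics of Hankel functions,
$$A_{\beta,a}(s)=A_+(s)e(a\sqrt s)+\overline{A_+(s)}e(-a\sqrt s),$$
where $|A_+(s)|\asymp s^{-\kappa/2}$ and $A_+^{(j)}(s)\ll s^{-\kappa/2-j}$ for large $s$. Fix a nonzero function $\chi\ge0$ in $C_c^\infty(1,4)$. Put $t_0=1/(4q)$ and
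$$\varphi(s)=\chi(s/R^2)\,e(t_0s-a\sqrt s)/A_+(s).$$
Then
$$\sum_mA_{\beta,a}(|m|^2)\varphi(|m|^2)e(mx)=I_1+I_2, \tag{6.4}$$
where
$$I_1=\sum_m\chi(|m|^2/R^2)\,e(t_0|m|^2+mx),\qquad I_2=\int\hat W(\tau)\,\Theta(t_0+\tau)\,d\tau,$$
$$W(s)=\chi(s/R^2)\,e^{s/R^2}\,e(-2a\sqrt s)\,\overline{A_+(s)}/A_+(s).$$

Let $X(\xi)=\chi(|\xi|^2)$. By Poisson summation,
$$I_1=\Big(\frac R{4q}\Big)^d\sum_b\mathcal G(1,b,4q)\,\hat X\Big(R\Big(\frac b{4q}-x\Big)\Big).$$
Take $b=4b_0$, where $|qx-b_0|=\|qx\|$. For this $b$ the Gauss sum has modulus $(8q)^{d/2}$, and the argument of $\hat X$ has length at most $c_0$. The other terms are negligible, because $R/q$ exceeds a power of $R$. Thus $|I_1|\gg R^dq^{-d/2}$.

The second derivative test gives $\hat W\ll R^{3/2}$. For $|\tau|\ge t_0/2$, integration by parts gives $\hat W(\tau)\ll R^2(R^2|\tau|)^{-J}$ for every $J$, so this range is negligible. By Lemma 5.2 and (6.3),
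$$I_2\ll R^{3/2}q^{-1}P_1\ll R^dq^{-d/2}\big(R^{-1/2}+R^{-1-\beta}\big)\log^2R=o(|I_1|).$$

For any constant $z_0$, the sum (6.4) equals $-\int\big(S_{\sqrt s}(u_{\beta,a})(x)-z_0\big)\varphi'(s)\,ds$. Since $\varphi'\ll R^\kappa/q$, we conclude that
$$\frac1{R^2}\int_{R^2}^{4R^2}|S_{\sqrt s}(u_{\beta,a})(x)-z_0|\,ds\gg R^\gamma q^{-\sigma}\gg1 .$$
So the series is not strongly summable to $z_0$. ∎

### 6.5. Proof of Corollary 1.5

For $d=4$ we have $\gamma=-1/2-\beta$. Part (2) follows from Theorem 1.4 (1), and from Theorem 1.4 (3) at rational points.

In part (1), if $\gamma=0$, then the divergence set in $E_a$ consists of the rational points. Let $\gamma>0$ and $\nu=(3/2+\beta)/\gamma$. Then $\nu>1/d$. Let $\mathcal W(\nu)$ be the set of $x$ such that $\|qx\|<q^{-\nu}$ for infinitely many $q$. By Theorem 1.4, the divergence set in $E_a$ contains $\mathcal W(\nu)\cap E_a$. It is contained in $\mathcal W(\nu')$ for every $\nu'<\nu$.

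By Jarník's theorem [8], for $\nu>1/d$ the set $\mathcal W(\nu)$ has dimension $(d+1)/(1+\nu)$ in every ball. For our $\nu$ this is $(d+1)\gamma/\sigma$, as claimed. If $\beta=0$, the last sentence of Lemma 2.2 extends the convergence argument to all $x\ne0$. ∎

## 7. Relation to the open conjectures

This paper does not settle Luzin's problem. That problem asks whether Theorem 1.1 holds without condition (1.1). In our proof the logarithm comes from two places, the radii $\lambda\le2L^B$ and the shells with $H\le L^B$. All other terms are bounded without loss.

Nor do we prove the conjecture of Kuratsubo and Nakai. Theorem 1.3 gives the conjectured order on each unit interval of radii, but not on all of them at once. Since $\omega_q(x)\to\infty$ for a.e. $x$ when $\gamma\ge0$, Theorem 1.4 gives strong summability almost everywhere in the whole range $\beta>-1$. We have not obtained convergence in that whole range.
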